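\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathfrak{I}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{A Short Proof that Probably Intersecting Families are Not Nested}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Katona, Katona and Katona asked which family of $N$ subsets of an $n$-element
set makes a random subfamily most likely to be intersecting, and conjectured
that the best families can be chosen to increase with $N$. Russell and Walters
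refuted this for $n\ge21$. For two values of $N$ they found the unique family
with the most intersecting subfamilies of size $s$, for every
$2\le s\le 2^{n-1}$.

We give a short, self-contained proof of their theorem, valid for $n\ge20$.
It consists of one compression, one switching and three steps of
inclusion--exclusion.
\end{abstract}

A family $\cA\subset\cP([n])$ is called \emph{intersecting} if any two of its
members, distinct or not, have a point in common. Such a family has at most
$2^{n-1}$ members. To compare larger families, Katona, Katona and
Katona~\cite{KKK} proposed keeping each member of $\cA$ independently with
probability $p$ and asking how likely the resulting family $\cA(p)$ is to be
intersecting. A family for which this probability is greatest, among families
of its size, is \emph{most probably intersecting}. They found such families
for sizes slightly above $2^{n-1}$, and conjectured that one can be chosen for
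each size so that together they form a chain.

Say that $\cA$ is \emph{$s$-optimal} if no family in $\cP([n])$ of the same
size has more intersecting subfamilies of size $s$. The case $s=2$ goes back
to Frankl~\cite{F} and Ahlswede~\cite{A}, and for families of $2$-sets to
Ahlswede and Katona~\cite{AK}. Russell~\cite{R} showed that for every size and
every $s$ some $s$-optimal family consists of the top layers of the cube and
part of the next layer. Das and Sudakov~\cite{DS} studied the analogous
problem within a single layer. The conjecture itself was disproved by Russell
and Walters~\cite{RW}, by means of the following theorem, which they proved
for $n\ge21$. Throughout, $L=\sum_{k=3}^n\binom nk$.

\begin{theorem}\label{t:main}
Let $n\ge20$ and $2\le s\le2^{n-1}$. Up to a permutation of $[n]$,
\begin{itemize}
\item the only $s$-optimal family of size $L+n-1$ is
\[ [n]^{(\ge3)}\cup\{A\in[n]^{(2)}:1\in A\}; \]
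\item the only $s$-optimal family of size $L+\binom{n-1}2$ is
\[ [n]^{(\ge3)}\cup\{A\in[n]^{(2)}:n\notin A\}. \]
\end{itemize}
\end{theorem}

The probability that $\cA(p)$ is intersecting is
$\sum_s m_s\,p^s(1-p)^{|\cA|-s}$, where $m_s$ counts the intersecting
subfamilies of size $s$. The two families above also maximise $m_s$,
trivially, when $s\le1$ or $s>2^{n-1}$. So for every $0<p<1$ they are the only
most probably intersecting families of their sizes. The $2$-sets of the
smaller family cover $[n]$ and those of the larger do not, so no copy of the
first lies inside a copy of the second.

We keep the two-step plan of~\cite{RW}, and shorten both steps. The first step
says that only the $2$-sets are in question.

\begin{theorem}\label{t:layers}
Let $n\ge9$ and $2\le s\le2^{n-1}$. If $\cA$ is $s$-optimal and
$L\le|\cA|\le L+\binom n2$, then $[n]^{(\ge3)}\subset\cA\subset[n]^{(\ge2)}$.
\end{theorem}

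The second step says which $2$-sets to leave out. We regard $H\subset[n]^{(2)}$
as a graph, and write $q(H)$ for the number of unordered pairs of distinct
edges of $H$ that meet.

\begin{theorem}\label{t:graphs}
Let $n\ge20$ and $2\le s\le2^{n-1}$. If $H,H'\subset[n]^{(2)}$ satisfy
$|H|=|H'|$ and $q(H)<q(H')$, then $[n]^{(\ge2)}\setminus H$ has strictly fewer
intersecting subfamilies of size $s$ than $[n]^{(\ge2)}\setminus H'$.
\end{theorem}

Theorem~\ref{t:main} follows from these by passing to complementary graphs, as
in~\cite{RW}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\cA$ be $s$-optimal, of one of the two sizes. By Theorem~\ref{t:layers},
$\cA=[n]^{(\ge3)}\cup G=[n]^{(\ge2)}\setminus H$ for complementary graphs $G$
and $H$. By Theorem~\ref{t:graphs}, $H$ maximises $q$ among graphs of its
size. So does $G$, because $d_G(i)+d_H(i)=n-1$ for each vertex $i$ and hence
\[
q(G)-q(H)=\sum_{i=1}^n\left[\binom{d_G(i)}2-\binom{d_H(i)}2\right]
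=(n-2)(|G|-|H|).
\]
Among graphs with $n-1$ edges, $q$ is greatest exactly when every two edges
meet, and since $n-1>3$ this means that the graph is a star. For the first
size $|G|=n-1$, so $G$ is a spanning star. For the second $|H|=n-1$, so $H$ is
a spanning star.
\end{proof}

The main saving is in Theorem~\ref{t:graphs}. Russell and Walters sort
intersecting families by the exact graph formed by their $2$-sets. They then
compare stars with $r$ and $r-1$ edges for every $r\ge3$, using two different
constructions. We count families that merely \emph{contain} given edges. After
inclusion--exclusion a single comparison remains, between two edges and three,
and a symmetry reduces it to a single construction.

In Theorem~\ref{t:layers} we use one kind of compression where~\cite{RW} uses
three, and an extremal choice replaces the controlled sequence of
compressions. The argument in~\cite{RW} also quotes two compression lemmas
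from~\cite{R}. We need only one of these, and we prove it.

\subsection*{Layout of Paper}
Section~\ref{s:prelim} fixes notation and proves the compression lemma.
Sections~\ref{s:layers} and~\ref{s:graphs} prove Theorems~\ref{t:layers}
and~\ref{t:graphs} respectively. Section~\ref{s:end} contains some remarks and
a question.

\section{Notation and Preliminaries}\label{s:prelim}

Let $[n]=\{1,\dots,n\}$, and let $[n]^{(r)}$ and $[n]^{(\ge r)}$ be the
families of subsets of $[n]$ with exactly $r$ and at least $r$ elements. We
abbreviate $\{1,2\}$ to $12$, and so on. The integer $s$ is fixed, with
$2\le s\le 2^{n-1}$, and $\cI(\cA)$ is the collection of intersecting
subfamilies of $\cA$ of size $s$.

We use the standard fact that every maximal intersecting family in $\cP([n])$
has exactly $2^{n-1}$ members. (For each $X$, one of $X$ and $[n]\setminus X$
meets every member, and so exactly one of them belongs to the family.)

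Our compression is the $(U,v,f)$-compression of Russell~\cite{R}. Fix
$v\in[n]$ and a permutation $f$ of $[n]$ with $f^2=\mathrm{id}$ and $f(v)=v$.
For a set $A$ not containing $v$ put
\[
A^+=f(A)\cup\{v\},
\]
and for a family $\cK$ of such sets put $\cK^+=\{A^+:A\in\cK\}$. The map
$A\mapsto A^+$ is injective. If $v\notin A\cup B$ then $f$ carries
$A^+\cap B$ onto $A\cap B^+$, so
\begin{equation}\label{e:sym}
A^+\cap B=\emptyset\iff A\cap B^+=\emptyset.
\end{equation}
A member $A$ of a family $\cA$ \emph{moves} if $v\notin A$ and
$A^+\notin\cA$. The family $C(\cA)$ is obtained by replacing each $A$ that
moves by $A^+$. Thus $|C(\cA)|=|\cA|$, and $A^+\in C(\cA)$ whenever $A\in\cA$
and $v\notin A$.

The next lemma is due to Russell~\cite{R}, who proves it by splitting
$\cI(\cA)$ into classes. We follow the forced replacements one after another
instead, in the manner of a Kempe chain; compare also Zhao's swapping
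trick~\cite{Z}.

\begin{lemma}\label{l:compress}
There is an injection $\cE\mapsto\cE^*$ from $\cI(\cA)$ to $\cI(C(\cA))$ in
which $\cE^*$ arises from $\cE$ by replacing certain members $A$ by $A^+$.
\end{lemma}

\begin{proof}
Given $\cE\in\cI(\cA)$, let $\cK_0$ consist of the members of $\cE$ that move,
and let
\[
\cK_{i+1}=\{B\in\cE:B\cap A^+=\emptyset\text{ for some }A\in\cK_i\}.
\]
None of these sets contains $v$. Put $\cK=\bigcup_{i\ge0}\cK_i$ and
$\cE^*=(\cE\setminus\cK)\cup\cK^+$. Then $\cE^*\subset C(\cA)$. Also $\cE^*$
is intersecting, since the members of $\cK^+$ all contain $v$ and, by
construction, meet every member of $\cE\setminus\cK$.

We claim that $\cK_0^+=\cE^*\setminus\cA$ and
\[
\cK_{i+1}^+=\{F\in\cE^*:F\cap A=\emptyset\text{ for some }A\in\cK_i\}.
\]
The first equation is immediate. For the second, a set $F\in\cE^*$ that is
disjoint from a member of $\cE$ cannot lie in $\cE$. So it equals $B^+$ for
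some $B\in\cK$, and the equation follows from~\eqref{e:sym}.

The claim shows that no member of $\cK^+$ lies in $\cE$, so $|\cE^*|=s$. It
also lets us read off $\cK_0,\cK_1,\dots$ in turn from $\cE^*$. Hence $\cE^*$
determines $\cE=(\cE^*\setminus\cK^+)\cup\cK$.
\end{proof}

\section{Proof of Theorem~\ref{t:layers}}\label{s:layers}

As in~\cite{RW}, we obtain a contradiction by finding a family outside the
image of the injection of Lemma~\ref{l:compress}.

Fix $N$ with $L\le N\le L+\binom n2$, and call a family \emph{layered} if it
lies between $[n]^{(\ge3)}$ and $[n]^{(\ge2)}$. Suppose that some $s$-optimal
family of size $N$ is not layered. Among all such families choose $\cA$ with
$\sum_{A\in\cA}|A|$ as large as possible.

There are sets $A\in\cA$ and $T\notin\cA$ with $|T|=|A|+1$. Otherwise $\cA$
would contain every set larger than its smallest member, and its size would
force it to be layered. Pick $v\in T\setminus A$. The sets $A\setminus T$ and
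$T\setminus(A\cup\{v\})$ are disjoint and of equal size; let $f$ exchange
their points in pairs and fix all other points. Then $A^+=T$, so $A$ moves.

By Lemma~\ref{l:compress}, the family $\cC=C(\cA)$ is also $s$-optimal, and
$\cE\mapsto\cE^*$ is a bijection from $\cI(\cA)$ to $\cI(\cC)$. The sum of the
sizes of the members has increased, so $\cC$ is layered. Since $A\notin\cC$
and $T\in\cC$, we have $|A|\le2$ and $|T|\ge2$.

As $n\ge9$, the set $T$ and all sets of size at least $n-4$ that meet $T$ form
an intersecting family. Extend it to a maximal intersecting family $\cM$. If
$X\in\cM$ and $|X|\le2$, then $[n]\setminus X$ is not in $\cM$, so it misses
$T$; thus $T\subset X$, and so $X=T$. It follows that $\cM\subset\cC$.

Now let
\[
D=[n]\setminus(A\cup f(A)).
\]
This set has size at least $n-4$ and meets $T$ in $v$, so $D\in\cM$. Since
$2\le s\le|\cM|$, some $s$ members of $\cM$ include both $T$ and $D$. They
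form a family in $\cI(\cC)$, which must be $\cE^*$ for some $\cE\in\cI(\cA)$.
As $T=A^+\notin\cA$, we have $A\in\cE$. As $D=(D\setminus\{v\})^+$, one of $D$
and $D\setminus\{v\}$ is in $\cE$. But both are disjoint from $A$, a
contradiction.\qed

\section{Proof of Theorem~\ref{t:graphs}}\label{s:graphs}

Let $y$ be the number of families in $\cI([n]^{(\ge2)})$ that contain $12$ and
$13$. Let $z$ be the number of families in $\cI(\cP([n]))$ that contain $12$,
$13$ and $14$. Singletons are allowed in the second count in order to provide
the symmetry used below.

The following lemma takes the place of the comparison of stars in~\cite{RW}.
The idea of trying both a set $U$ and its complement comes from there.

\begin{lemma}\label{l:switch}
$y\ge2^{n-5}z$.
\end{lemma}

\begin{proof}
Let $W=\{5,\dots,n\}$, and let $\cE$ be a family counted by $z$. A member of
$\cE$ containing none of $12,13,14$ has the form $\{1\}\cup X$ or
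$\{2,3,4\}\cup Y$ with $X,Y\subset W$. Let $\cX$ and $\cY$ be the families of
sets $X$ and $Y$ that occur. For a family with members of these three kinds,
being intersecting means precisely that every $X\in\cX$ meets every $Y\in\cY$.
So exchanging $\cX$ and $\cY$, and keeping the other members, is an involution
on the families counted by $z$.

For $U\subset W$, call the pair $(\cE,U)$ \emph{good} if $U$ meets every
member of $\cX$. If it is not good then some $X\in\cX$ lies inside
$W\setminus U$, and so $W\setminus U$ meets every member of $\cY$. Hence
exchanging $\cX$ with $\cY$ and $U$ with $W\setminus U$ turns a pair that is
not good into a good one. So at least half of the $2^{n-4}z$ pairs are good,
and it is enough to map the good pairs injectively to families counted by $y$.

Given a good pair, put $V=\{2,3\}\cup U$. Every member of $\cE$ that is
disjoint from $V$ contains $14$, by goodness. Form $\cF$ from $\cE$ by the
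switching
\[
E\longmapsto(E\setminus\{1,4\})\cup V
\qquad\text{for each $E\in\cE$ disjoint from $V$.}
\]
The new sets all contain $V$ and the retained sets all meet $V$, so $\cF$ is
intersecting. The set $14$ has become $V$. So $\cF$ contains $12$, $13$ and
$V$, which have no common point, and therefore $\cF\subset[n]^{(\ge2)}$.

Finally, the new sets are disjoint from $14$, whereas every member of $\cE$
meets $14$. So we can recognise the new sets in $\cF$. The smallest of them is
$V$, and each new set $F$ came from $(F\setminus V)\cup\{1,4\}$. Thus
$|\cF|=s$, and $\cF$ determines both $U$ and $\cE$.
\end{proof}

Now fix a graph $H$. For $k\ge0$ let $S_k$ be the sum, over all sets of $k$
edges of $H$, of the number of families in $\cI([n]^{(\ge2)})$ containing
those $k$ edges. We wish to count the families that contain no edge of $H$.
Truncated inclusion--exclusion (the Bonferroni inequalities) gives
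\begin{equation}\label{e:bon}
S_0-S_1+S_2-S_3\le\bigl|\cI([n]^{(\ge2)}\setminus H)\bigr|\le S_0-S_1+S_2.
\end{equation}
By symmetry, $c=S_0-S_1$ depends only on $n$, $s$ and $|H|$, and
$S_2=q(H)\,y$.

We claim that $S_3<y$. If $s=2$ then $S_3=0$ and $y=1$, so let $s\ge3$. Three
edges contribute to $S_3$ only if they form a star or a triangle. A star
contributes at most $z$. So does a triangle, as was essentially observed
in~\cite{RW}. Indeed, exactly $2^{n-1}$ sets meet all three of its edges, so
it contributes at most $\binom{2^{n-1}-3}{s-3}$; and this is the number of
families counted by $z$ in which every set contains $1$. The last remark also
shows that $z>0$. The complete graph has $n\binom{n-1}3$ three-edge stars and
$\binom n3$ triangles, which makes $(n-2)\binom n3$ in all. So, by
Lemma~\ref{l:switch},
\[
S_3\le(n-2)\binom n3z<2^{n-5}z\le y.
\]
The middle inequality holds for $n=20$ because $20520<32768$. It persists for
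larger $n$, since passing from $n$ to $n+1$ multiplies $(n-2)\binom n3$ by
$(n^2-1)/(n-2)^2<2$.

Therefore~\eqref{e:bon} yields
\[
c+(q(H)-1)\,y<\bigl|\cI([n]^{(\ge2)}\setminus H)\bigr|\le c+q(H)\,y.
\]
If $|H'|=|H|$ and $q(H')\ge q(H)+1$, the lower bound for $H'$ and the upper
bound for $H$ give the theorem.\qed

\section{Concluding Remarks and Open Questions}\label{s:end}

Theorems~\ref{t:layers} and~\ref{t:graphs} apply to every size between $L$ and
$L+\binom n2$. So for $n\ge20$ they also recover the result of~\cite{RW} that
the $2$-sets of any $s$-optimal family in this range form a graph with the
greatest possible number of adjacent pairs of edges. Russell and Walters prove
a version of Theorem~\ref{t:layers} for all layers down to the middle of the
cube, with a sharp condition on the size. That extension plays no part in
Theorem~\ref{t:main}, and we have not reproved it.

Some lower bound on $n$ is needed in Theorem~\ref{t:main}. When $n=4$, adding
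either a star or a triangle to $[4]^{(\ge3)}$ gives an intersecting family of
size $8$, so uniqueness fails. The bound $n\ge20$, however, comes only from
our crude estimate of $S_3$.

\begin{question}
Is the conclusion of Theorem~\ref{t:main} true for every $n\ge5$?
\end{question}

\end{document}
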